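\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Row}{\operatorname{Row}}
\newcommand{\Col}{\operatorname{Col}}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf Solution of two problems on inversion monotonicity\\[3pt] in subclasses of the $1324$-avoiding permutations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
A set $B$ of patterns is inversion monotone if, for every $k$, the number of $B$-avoiding permutations of length $n$ with $k$ inversions is weakly increasing in $n$. Claesson, Jel\'inek and Steingr\'imsson conjectured that $\{1324\}$ has this property. Claesson, Linusson, Ulfarsson and Verkama recently found the first nontrivial inversion monotone sets and posed two problems. The first is to prove that $\{1324,p\}$ is inversion monotone for some pattern $p$ of length four. The second is to prove the same for $1324$ together with the twenty patterns of length five that end in a copy of $213$. We solve both problems by explicit injections. For the first we take $p=1342$, and we show more generally that prescribing the first two entries of a pattern always gives an inversion monotone set, unless these entries are $1,2$.

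\noindent{\bf Keywords}: pattern avoidance, inversion monotonicity, Lehmer code, integer partition.

\noindent{\bf AMS Subject Classifications}: 05A05, 05A17, 05A20

\section{Introduction}

We write $\mathcal S_n$ for the set of permutations $\pi=\pi_1\pi_2\cdots\pi_n$ of $\{1,2,\ldots,n\}$. A permutation {\em contains} a pattern $\sigma$ if one of its subsequences has the same relative order as $\sigma$, and {\em avoids} $\sigma$ if none does. For a set $B$ of patterns, $\mathcal S_n(B)$ consists of the members of $\mathcal S_n$ avoiding every pattern in $B$. An {\em inversion} of $\pi$ is a pair of positions $p<q$ with $\pi_p>\pi_q$, and $\inv(\pi)$ is the number of inversions. Put
\[
\av_n^k(B)=|\{\pi\in\mathcal S_n(B)\mid \inv(\pi)=k\}|.
\]
The set $B$ is called {\em inversion monotone} if $\av_n^k(B)\leq \av_{n+1}^k(B)$ for all $n\geq1$ and $k\geq0$.

Two cases are trivial. Adding a new smallest entry at the front of a permutation, or a new largest entry at its end, does not change the number of inversions. Hence $B$ is inversion monotone if no pattern in $B$ begins with its smallest entry, and also if no pattern in $B$ ends with its largest entry. The pattern $1324$ defeats both operations. It is the subject of the following conjecture of Claesson--Jel\'inek--Steingr\'imsson.

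\begin{conjecture}[\cite{CJS}]\label{con}
The set $\{1324\}$ is inversion monotone.
\end{conjecture}

It is shown in \cite{CJS} that Conjecture \ref{con} would bound the growth rate of the $1324$-avoiding permutations by $e^{\pi\sqrt{2/3}}\approx 13.002$. Linusson--Verkama proved the conjectured inequality for permutations with few inversions.

\begin{theorem}[\cite{LV}]
If $n\geq (k+7)/2$, then $\av_n^k(\{1324\})\leq\av_{n+1}^k(\{1324\})$.
\end{theorem}

The first nontrivial results valid for all $n$ and $k$ are due to Claesson--Linusson--Ulfarsson--Verkama \cite{CLUV}. For $m\geq1$, let $B_m$ be the set of patterns of length $m+3$ whose last three entries form a copy of $213$. Thus $B_1=\{1324,2314,3214,4213\}$, and $B_2$ has twenty elements.

\begin{theorem}[\cite{CLUV}]\label{thCLUV}
The sets $\{1324,231\}$ and $B_1$ are inversion monotone.
\end{theorem}

They also studied the pairs $\{1324,p\}$ with $p\in\mathcal S_4$, and in particular determined $\av_n^k(\{1324,1342\})$ in the range $n\geq(k+7)/2$. They then posed the following two problems.

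\begin{problem}[\cite{CLUV}, Problem 8.1]\label{prob1}
Prove that $\{1324,p\}$ is inversion monotone for some pattern $p\in\mathcal S_4$.
\end{problem}

\begin{problem}[\cite{CLUV}, Problem 8.2]\label{prob2}
Prove that $\{1324\}\cup B_2$ is inversion monotone.
\end{problem}

In this paper we solve both problems. For $a,b\geq1$, let
\[
P_{a,b}=\{\sigma\in\mathcal S_{a+b+2}\mid \sigma_1=1,\ \sigma_2=a+2\}.
\]
For instance, $P_{1,1}=\{1324,1342\}$. Each $P_{a,b}$ has a member that begins with its smallest entry and ends with its largest, so neither trivial argument applies.

\begin{theorem}\label{main1}
For all $a,b\geq1$, the set $P_{a,b}$ is inversion monotone. Moreover, for $n\geq b$ and $k\geq0$ we have
\begin{equation}\label{eq:gain}
\av_{n+1}^k(P_{a,b})\geq \av_n^k(P_{a,b})+\sum_{j=0}^{b-1}\av_n^{k-n+j}(P_{a,b}),
\end{equation}
where terms with a negative superscript are zero.
\end{theorem}

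Inverse and reverse-complement both preserve the number of inversions and fix $1324$. The case $a=b=1$ therefore gives the following solution of Problem \ref{prob1}.

\begin{corollary}\label{cor1}
The pair $\{1324,p\}$ is inversion monotone for each $p$ in $\{1342,1423,2314,3124\}$.
\end{corollary}

These classes are counted by the large Schr\"oder numbers \cite{Kremer}. Their growth rate is $3+2\sqrt2$, whereas the classes in Theorem \ref{thCLUV} have growth rate at most $4$. Theorem \ref{main1} also supplies all the nontrivial cases of the following classification.

\begin{corollary}\label{cor2}
Let $m\geq2$, and let $u\neq v$ belong to $\{1,\ldots,m\}$. The set $\{\sigma\in\mathcal S_m\mid\sigma_1=u,\ \sigma_2=v\}$ is inversion monotone if and only if $(u,v)\neq(1,2)$.
\end{corollary}

Our second theorem solves Problem \ref{prob2}.

\begin{theorem}\label{main2}
The set $\{1324\}\cup B_2$ is inversion monotone.
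\end{theorem}

We do not decide Conjecture \ref{con} itself, nor do we treat the remaining pairs $\{1324,p\}$.

\section{Proofs}

We construct two injections that raise the length by one and preserve the number of inversions. The map $\Phi$ acts on $P_{a,b}$-avoiding permutations by a cyclic shift of part of the Lehmer code. The map $\Psi$ acts on $(\{1324\}\cup B_2)$-avoiding permutations by trading cells of a partition against the first two entries of the code. Each map is first shown to be well defined, and injectivity is proved in the last subsection.

Recall that the {\em Lehmer code} of $\pi\in\mathcal S_n$ is the word $(L_1,\ldots,L_n)$, where $L_p$ counts the entries to the right of $\pi_p$ that are smaller than $\pi_p$. This is a bijection from $\mathcal S_n$ to the integer words with $0\leq L_p\leq n-p$, and $\inv(\pi)=L_1+\cdots+L_n$. For $p<q$, it is immediate that
\begin{equation}\label{eq:code}
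\pi_p>\pi_q\quad\Longrightarrow\quad L_p>L_q.
\end{equation}

\subsection{The map $\Phi$}

Fix $a,b\geq1$. Call a position $p$ of $\pi\in\mathcal S_n$ {\em active} if at least $b$ entries to the right of $\pi_p$ are larger than $\pi_p$. In terms of the code, this means
\begin{equation}\label{eq:active}
L_p\leq n-p-b.
\end{equation}

\begin{lemma}\label{lemphi1}
A permutation avoids $P_{a,b}$ if and only if $L_p>L_q-a$ for all active positions $p<q$.
\end{lemma}

\begin{proof}
By the definition of $P_{a,b}$, a permutation $\pi$ contains a member of $P_{a,b}$ exactly when there are positions $p<q$ such that
\begin{itemize}
\item[(i)] $\pi_p<\pi_q$ and $q$ is active, and
\item[(ii)] at least $a$ entries to the right of $\pi_q$ have values between $\pi_p$ and $\pi_q$.
\end{itemize}

Suppose that $p<q$ are active and $L_p\leq L_q-a$. Then $\pi_p<\pi_q$ by \eqref{eq:code}. Of the $L_q$ smaller entries to the right of $\pi_q$, at most $L_p$ are smaller than $\pi_p$. Hence (i) and (ii) hold.

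Conversely, suppose that (i) and (ii) hold. They remain true if $\pi_p$ is replaced by the smallest entry to the left of $\pi_q$, so we assume that $\pi_p$ is this entry. Every entry smaller than $\pi_p$ then lies to the right of $\pi_q$, and (ii) gives $L_q\geq L_p+a$. The position $p$ is active, because the larger entries to the right of $\pi_q$ are also larger than $\pi_p$ and to its right.
\end{proof}

Let $n\geq b$. It is convenient to number the positions of a permutation of length $n+1$ by $0,1,\ldots,n$. Position $p$ then has $n-p$ positions to its right in both lengths. Consequently the bounds $0\leq L_p\leq n-p$ and the criterion \eqref{eq:active} read the same in both lengths.

\noindent{\bf The map $\Phi:\mathcal S_n(P_{a,b})\rightarrow\mathcal S_{n+1}(P_{a,b})$.}\\
Let $\pi\in\mathcal S_n(P_{a,b})$ have code $(L_1,\ldots,L_n)$.
\begin{itemize}
\item[Step 1.] List the active positions of $\pi$ as $p_1<\cdots<p_s$, where $s\geq 0$. Put $p_0=0$ and $L_0=0$.
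\item[Step 2.] In the word $(L_0,L_1,\ldots,L_n)$, rotate the entries in positions $p_0,\ldots,p_s$ one step to the left. That is, set
\[
L'_{p_{i-1}}=L_{p_i}\quad(1\leq i\leq s),\qquad L'_{p_s}=0,
\]
and set $L'_p=L_p$ for all other $p$.
\item[Step 3.] Let $\Phi(\pi)$ be the permutation with code $(L'_0,L'_1,\ldots,L'_n)$.
\end{itemize}

For example, let $a=b=1$ and $\pi=463512$. Its code is $(\mathbf3,4,\mathbf2,2,\mathbf0,0)$, with the active positions in boldface. Step 2 produces $(\mathbf3,\mathbf2,4,\mathbf0,2,\mathbf0,0)$, so $\Phi(\pi)=4371625$. Both permutations have $11$ inversions.

\begin{lemma}\label{lemphi2}
The word $(L'_0,\ldots,L'_n)$ is a Lehmer code whose active positions are exactly $p_0,p_1,\ldots,p_s$. The permutation $\Phi(\pi)$ avoids $P_{a,b}$, and $\inv(\Phi(\pi))=\inv(\pi)$.
\end{lemma}

\begin{proof}
For $1\leq i\leq s$ we have
\[
0\leq L'_{p_{i-1}}=L_{p_i}\leq n-p_i-b<n-p_{i-1}-b.
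\]
We also have $L'_{p_s}=0\leq n-p_s-b$. For $s\geq1$ this holds because $p_s$ is active in $\pi$, and for $s=0$ it holds because $n\geq b$. Every other position keeps its entry and so remains inactive. This proves the first assertion.

The entries of the new code at its active positions are, from left to right,
\[
L_{p_1},\ L_{p_2},\ \ldots,\ L_{p_s},\ 0.
\]
The inequality of Lemma \ref{lemphi1} holds for any two of the first $s$ terms, since $\pi$ avoids $P_{a,b}$. It holds for a pair involving the last term, since $L_{p_i}\geq0>-a$. Hence $\Phi(\pi)$ avoids $P_{a,b}$. Finally, the two codes have the same sum.
\end{proof}

\subsection{The map $\Psi$}

A permutation $\pi$ of length $N+2$ avoids $B_2$ if and only if $\pi_3\cdots\pi_{N+2}$ avoids $213$. We first encode such permutations by two integers and a partition.

For $\beta\in\mathcal S_N$, let $b_j=N+1-j$ be its $j$-th largest entry, and let $\mu_j$ count the smaller entries to the right of $b_j$. Build $\beta$ by inserting its entries in increasing order. This shows that $\beta\mapsto\mu=(\mu_1,\ldots,\mu_N)$ is a bijection onto the integer words with $0\leq\mu_j\leq N-j$. Moreover, $\inv(\beta)=|\mu|$, where $|\mu|=\sum_j\mu_j$.

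Let $Y_N$ be the set of partitions $\mu$ with at most $N$ parts and with $\mu_j\leq N-j$ for $1\leq j\leq N$. Trailing zeros are ignored, so that $Y_N\subseteq Y_{N+1}$. Part (i) of the next lemma is a symmetric form of the classical correspondence between $132$-avoiding permutations and partitions, which is also used in \cite{CJS}.

\begin{lemma}\label{lempsi1}
Let $\beta\in\mathcal S_N$ correspond to $\mu$.
\begin{itemize}
\item[\upshape(i)] The permutation $\beta$ avoids $213$ if and only if $\mu\in Y_N$.
\item[\upshape(ii)] Suppose that $\mu\in Y_N$, and let $t,g\geq1$ with $t+g\leq N$. Then all of $b_{t+1},\ldots,b_{t+g}$ lie to the right of all of $b_1,\ldots,b_t$ if and only if $\mu_{t+i}\leq\mu_t-i$ for $1\leq i\leq g$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\mu_j<\mu_{j+1}$ exactly when $b_{j+1}$ precedes $b_j$ and some smaller entry is positioned between them. These three entries form a $213$. Conversely, let $e,d,f$ form a $213$ in $\beta$. Since $e$ is to the left of $d$ and $f$ is to its right, some value $w$ with $e\leq w<f$ is to the left of $d$ while $w+1$ is to its right. Writing $w=b_{j+1}$, we get $\mu_j<\mu_{j+1}$.

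(ii) Let $z_j$ be the rightmost of $b_1,\ldots,b_j$. We claim that exactly $\mu_j$ entries lie to the right of $z_j$. Write $z_j=b_h$ with $h\leq j$. All entries to the right of $z_j$ are smaller than $b_j$, so there are exactly $\mu_h$ of them. They also lie to the right of $b_j$, so $\mu_h\leq\mu_j$. As $\mu$ is weakly decreasing, the claim follows.

Suppose that $b_{t+1},\ldots,b_{t+g}$ lie to the right of $z_t$, and let $1\leq i\leq g$. The $i$ entries $b_{t+1},\ldots,b_{t+i}$ are to the right of $z_t$ but not to the right of $z_{t+i}$. The claim then gives $\mu_t\geq\mu_{t+i}+i$.

Otherwise, take the least $i\leq g$ such that $b_{t+i}$ lies to the left of $z_t$. Of the $\mu_t$ entries to the right of $z_t$, exactly $i-1$ are larger than $b_{t+i}$. Hence $\mu_{t+i}\geq\mu_t-i+1$.
\end{proof}

Let $\mathcal T_N$ be the set of triples $(x,y,\mu)$ with $0\leq x\leq N+1$, $0\leq y\leq N$ and $\mu\in Y_N$ that satisfy one of the following mutually exclusive conditions.
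\begin{itemize}
\item[(T1)] $y\leq x$.
\item[(T2)] $x<y=N$.
\item[(T3)] $x<y<N$, and $\mu_{t+i}\leq\mu_t-i$ for $1\leq i\leq g$, where $t=N-y$ and $g=y-x$.
\end{itemize}
The {\em weight} of a triple is $x+y+|\mu|$.

\begin{lemma}\label{lempsi2}
For $N\geq0$, there is a bijection from $\mathcal S_{N+2}(\{1324\}\cup B_2)$ to $\mathcal T_N$ that takes the number of inversions to the weight.
\end{lemma}

\begin{proof}
For $\pi\in\mathcal S_{N+2}(B_2)$, let $x=L_1$ and $y=L_2$. Let $\mu$ correspond to the permutation $\beta\in\mathcal S_N$ that is order isomorphic to $\pi_3\cdots\pi_{N+2}$. By Lemma \ref{lempsi1}(i), this is a bijection onto all triples with $0\leq x\leq N+1$, $0\leq y\leq N$ and $\mu\in Y_N$. Clearly $\inv(\pi)=x+y+|\mu|$. It remains to decide when $\pi$ avoids $1324$.

The last three entries of a copy of $1324$ form a $213$, so they cannot all lie in $\pi_3\cdots\pi_{N+2}$. Thus every copy has the form $\pi_1,\pi_2,e,f$ with $\pi_1<e<\pi_2<f$.

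If $y<x$, then $\pi_1>\pi_2$ and there is no copy. If $x\leq y$, then $\pi_1<\pi_2$ by \eqref{eq:code}. In that case $t=N-y$ later entries are larger than $\pi_2$, and $g=y-x$ later entries have values between $\pi_1$ and $\pi_2$. They correspond to $b_1,\ldots,b_t$ and to $b_{t+1},\ldots,b_{t+g}$, respectively. There is no copy if $g=0$ or $t=0$. If $t,g\geq1$, there is no copy exactly when the second group lies entirely to the right of the first. By Lemma \ref{lempsi1}(ii), this is (T3).
\end{proof}

From now on we identify these permutations with their triples. For $N\geq1$ and $\nu\in Y_N$, put
\[
\Row(\nu)=(N,\nu_1,\ldots,\nu_N),\qquad \Col(\nu)=(\nu_1+1,\ldots,\nu_N+1).
\]
Both partitions have size $|\nu|+N$ and belong to $Y_{N+1}$. Neither belongs to $Y_N$, since the first has a part equal to $N$ and the second has $N$ positive parts.

\noindent{\bf The map $\Psi:\mathcal T_N\rightarrow\mathcal T_{N+1}$.}\\
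Let $(x,y,\mu)\in\mathcal T_N$. When (T3) holds, we write $t=N-y$ and $g=y-x$, and we note that $\mu_{t+1}\leq\mu_t-1$. There are five cases.
\begin{itemize}
\item[Case 1.] If (T1) holds, the image is $(x,y,\mu)$.
\item[Case 2.] If (T2) holds, the image is $(x-1,N+1,\mu)$ when $x\geq1$, and it is $(0,0,\Row(\mu))$ when $x=0$.
\item[Case 3.] If (T3) holds, $g\geq2$ and $\mu_{t+1}=\mu_t-1$, let $\mu^-$ be obtained from $\mu$ by subtracting $1$ from $\mu_t$. The image is $(x+1,y,\mu^-)$.
\item[Case 4.] If (T3) holds and $g=1$, let $\nu$ be obtained from $\mu$ by subtracting $1$ from each of its first $t$ parts, and put $v=0$.
\item[Case 5.] If (T3) holds, $g\geq2$ and $\mu_{t+1}\leq\mu_t-2$, let $\nu$ be obtained from $\mu$ by subtracting $2$ from each of its first $t$ parts, and put $v=t$.
\end{itemize}
In Cases 4 and 5, the image is
\begin{equation}\label{eq:psi}
\begin{cases}
(x,v,\Col(\nu))&\text{if } v\leq x,\\
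(v,x,\Row(\nu))&\text{if } v>x.
\end{cases}
\end{equation}

Case 1 keeps the first two entries of the code and adds a new smallest entry at the front of $\beta$. This idea of carrying the leading entries along comes from the construction behind the result on $B_1$ in \cite{CLUV}. Table \ref{tab} gives one example of each case.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c|c}
Case & $\pi$ & triple & image triple & $\Psi(\pi)$ & $\inv$\\ \hline
1 & $321654$ & $(2,1,(2,1))$ & $(2,1,(2,1))$ & $3214765$ & $6$\\
2 & $261543$ & $(1,4,(2,1))$ & $(0,5,(2,1))$ & $1723654$ & $8$\\
3 & $251643$ & $(1,3,(2,1))$ & $(2,3,(1,1))$ & $3512674$ & $7$\\
4 & $241653$ & $(1,2,(2,1))$ & $(1,0,(2,1,1,1))$ & $2145763$ & $6$\\
5 & $156243$ & $(0,3,(3,1))$ & $(1,0,(4,1,1))$ & $2173564$ & $7$
\end{tabular}
\caption{Examples of the map $\Psi$ for $N=4$.}\label{tab}
\end{table}

\begin{lemma}\label{lempsi3}
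The map $\Psi$ takes $\mathcal T_N$ into $\mathcal T_{N+1}$ and preserves the weight.
\end{lemma}

\begin{proof}
Case 1 is clear. In all other cases $N\geq1$, because $x<y\leq N$.

In Case 2 the weight is $x+N+|\mu|$, and this is also the weight of the image. The image satisfies (T2) for $N+1$ when $x\geq1$, and it satisfies (T1) when $x=0$.

In Case 3 we have $\mu^-_t=\mu_{t+1}$, so $\mu^-\in Y_N$, and the weight is unchanged. Since $g\geq2$, we have $x+1<y<N+1$. For the image, regarded as a triple for $N+1$, the parameters in (T3) are $t+1$ and $g-1$. For $1\leq i\leq g-1$, condition (T3) for $(x,y,\mu)$ gives
\[
\mu^-_{t+1+i}=\mu_{t+1+i}\leq\mu_t-1-i=\mu^-_{t+1}-i.
\]
Hence the image satisfies (T3).

In Cases 4 and 5, the amount subtracted from each of the first $t$ parts is at most $\mu_t-\mu_{t+1}$, so $\nu\in Y_N$. In both cases $|\mu|=|\nu|+t+v$, and therefore
\[
x+y+|\mu|=x+v+N+|\nu|.
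\]
This is the weight of the triple \eqref{eq:psi}. That triple satisfies (T1), and its first two coordinates lie between $0$ and $N$.
\end{proof}

\subsection{The correctness of the injections}

We now show that each map can be undone on its image, and then deduce the results stated in the introduction.

\begin{lemma}\label{mainlem1}
The map $\Phi$ is injective.
\end{lemma}

\begin{proof}
By Lemma \ref{lemphi2}, the positions $p_0,\ldots,p_s$ can be read off from $\Phi(\pi)$ as its active positions. Rotating the code entries in these positions one step to the right restores $(0,L_1,\ldots,L_n)$, and this word determines $\pi$.
\end{proof}

\begin{lemma}\label{mainlem2}
The map $\Psi$ is injective.
\end{lemma}

\begin{proof}
Let $(x',y',\lambda)$ be the image of $(x,y,\mu)$. We recover $(x,y,\mu)$ according to the condition that the image satisfies in $\mathcal T_{N+1}$. The proof of Lemma \ref{lempsi3} shows which cases lead to each condition.

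If the image satisfies (T2), it comes from Case 2 with $x\geq1$. Then $(x,y,\mu)=(x'+1,N,\lambda)$.

If it satisfies (T3), it comes from Case 3. Then $x=x'-1$ and $y=y'$, and $\mu$ is obtained by adding $1$ to the part $\lambda_{N-y}$.

If it satisfies (T1) and $\lambda\in Y_N$, it comes from Case 1 and is its own preimage.

Suppose finally that it satisfies (T1) and $\lambda\notin Y_N$. It then comes from Case 2 with $x=0$, from Case 4, or from Case 5. In Cases 4 and 5 we have $t\geq1$, so $\nu_1\leq\mu_1-1\leq N-2$. Thus the first part of $\Col(\nu)$ is at most $N-1$, whereas $\Row$ always produces a first part equal to $N$. This leaves three possibilities.
\begin{itemize}
\item If $\lambda_1=N$ and $x'=y'$, the image is not of the form \eqref{eq:psi}. Hence $(x,y)=(0,N)$ and $\lambda=\Row(\mu)$.
\item If $\lambda_1=N$ and $x'>y'$, then $(v,x)=(x',y')$ and $\lambda=\Row(\nu)$.
\item If $\lambda_1<N$, then $(x,v)=(x',y')$ and $\lambda=\Col(\nu)$.
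\end{itemize}
The first possibility determines the preimage. The other two determine $x$, $v$ and $\nu$. If $v=0$, we are in Case 4, so $y=x+1$ and $t=N-y$. If $v\geq1$, we are in Case 5, so $t=v$ and $y=N-t$. Adding $1$ or $2$, respectively, to each of the first $t$ parts of $\nu$ restores $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If $n<b$, all permutations of length at most $n+1$ avoid $P_{a,b}$, and adding a new smallest entry at the front is a suitable injection.

Let $n\geq b$. By Lemmas \ref{lemphi2} and \ref{mainlem1}, the image of $\Phi$ has exactly $\av_n^k(P_{a,b})$ permutations with $k$ inversions. In each of them, position $0$ is active.

Now let $0\leq j\leq b-1$, and let $(L_1,\ldots,L_n)$ be the code of some $\pi\in\mathcal S_n(P_{a,b})$. In the code $(n-j,L_1,\ldots,L_n)$, position $0$ is inactive, and the other positions are active exactly when they are active in $\pi$. By Lemma \ref{lemphi1}, this code defines a member of $\mathcal S_{n+1}(P_{a,b})$, and it has $\inv(\pi)+n-j$ inversions. These permutations are distinct and lie outside the image of $\Phi$. This proves \eqref{eq:gain}.
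\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
If $(u,v)=(1,2)$, the identity permutation of length $m-1$ avoids the set and that of length $m$ does not. Monotonicity therefore fails for $k=0$.

Let $(u,v)\neq(1,2)$. If $u\neq1$, no pattern in the set begins with its smallest entry. If $u=1$ and $v=m$, then $m\geq3$ and no pattern ends with its largest entry. These are the two trivial cases. Otherwise the set is $P_{v-2,\,m-v}$ with both indices positive, and Theorem \ref{main1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The step from length $1$ to length $2$ is trivial. For $n=N+2\geq2$, Lemmas \ref{lempsi2}, \ref{lempsi3} and \ref{mainlem2} give an injection from $\mathcal S_n(\{1324\}\cup B_2)$ to $\mathcal S_{n+1}(\{1324\}\cup B_2)$ that preserves the number of inversions.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CJS}
A. Claesson, V. Jel\'inek and E. Steingr\'imsson, Upper bounds for the Stanley--Wilf limit of 1324 and other layered patterns, {\em J. Combin. Theory Ser. A} 119 (2012), 1680--1691.

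\bibitem{CLUV}
A. Claesson, S. Linusson, H. Ulfarsson and E. Verkama, Inversion monotonicity in subclasses of the 1324-avoiders, arXiv:2604.01143, 2026.

\bibitem{Kremer}
D. Kremer, Permutations with forbidden subsequences and a generalized Schr\"oder number, {\em Discrete Math.} 218 (2000), 121--130.

\bibitem{LV}
S. Linusson and E. Verkama, Enumerating 1324-avoiders with few inversions, arXiv:2408.15075, 2024.

\end{thebibliography}

\end{document}
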